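\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Id}{\operatorname{Id}}


\begin{document}

\title[Shrinking of Nelder--Mead simplices]{Nelder--Mead simplices shrink for analytic, but not for smooth, strictly convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that in every dimension $n\geq 3$ the Nelder--Mead algorithm can reflect a regular simplex forever, on a $C^\infty$ strongly convex function arbitrarily close to $|x|^2$. On the other hand, the diameters of the simplices tend to zero for every strictly convex function with bounded sublevel sets that is real analytic or, more generally, tame.
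\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the Nelder--Mead algorithm \cite{NM}, which tries to minimize a function $f:\R^n\to\R$ by moving a simplex and comparing values. We use the standard formulation of \cite{LRWW}. Order the vertices of a nondegenerate simplex so that $f(v_1)\leq\dots\leq f(v_{n+1})$, ties being broken by any rule, and put
$$\bar v=\frac{v_1+\dots+v_n}{n},\qquad w(\tau)=\bar v+\tau(\bar v-v_{n+1}).$$
The worst vertex $v_{n+1}$ is replaced by the first admissible point of the following list:
\begin{itemize}
\item $w(2)$, if $f(w(2))<f(w(1))<f(v_1)$ (\emph{expansion});
\item $w(1)$, if $f(w(1))<f(v_n)$ (\emph{reflection});
\item $w(\frac12)$, if $f(w(\frac12))\leq f(w(1))<f(v_{n+1})$ (\emph{outside contraction});
\item $w(-\frac12)$, if $f(w(-\frac12))<f(v_{n+1})\leq f(w(1))$ (\emph{inside contraction}).
\end{itemize}
If none is admissible, the simplex is scaled by $\frac12$ about $v_1$. The procedure is then repeated. We say that the simplices \emph{shrink} if their diameters tend to zero. The usual stopping tests rely on this property.

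Lagarias, Reeds, Wright and Wright \cite{LRWW} studied strictly convex functions with bounded sublevel sets. For $n=1$ they proved convergence to the minimizer. For $n=2$ they proved that the simplices shrink and that the values at the three vertices have a common limit. They left open what happens for $n\geq3$, and also whether the simplices must converge to a single point.

McKinnon \cite{McK} found strictly convex functions in the plane for which the simplices flatten and converge to a point that is not a minimizer. None of these functions is $C^2$ with positive definite Hessian. For functions of that class, Lagarias, Poonen and Wright \cite{LPW} proved convergence to the minimizer when $n=2$ and expansions are suppressed. In arbitrary dimension, Gao and Han \cite{GH} showed that on a uniformly convex function each expansion or contraction lowers the sum of the values by an amount controlled by the diameter. Reflections escape their estimate. Further examples and open questions are collected in \cite{W,Gal}.

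Here we address the question of shrinking for $n\geq3$, which as far as we know has remained open. The answer depends on the regularity of $f$, but no amount of differentiability decides it.

\begin{defn}
A function $f:\R^n\to\R$ is \emph{tame} if its restriction to each closed ball is definable in some o-minimal expansion of the real field.
\end{defn}

Real analytic functions and semialgebraic functions are tame, and so are the functions built from polynomials, $\exp$, $\log$ and $\max$; see \cite{DM}. Our main result is the following.

\begin{thm}\label{main}
Let $n\geq3$.
\begin{enumerate}[\rm (i)]
\item If $f:\R^n\to\R$ is tame, strictly convex and has bounded sublevel sets, then from every initial simplex the simplices shrink, and the values at all the vertices have a common limit.
\item For all $q\in\N$ and $\eta>0$ there are a strongly convex $f\in C^\infty(\R^n)$ with $\|f-|\cdot|^2\|_{C^q}<\eta$ and a regular initial simplex for which every step is a reflection. In particular all the simplices are congruent. The $n-2$ best vertices never move, none of them minimizes $f$, and $f(v_{n+1})-f(v_1)\geq\frac{2}{n-2}$ at every step.
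\item If $n\geq7$, there are a strongly convex $f\in C^\infty(\R^n)$ and a regular initial simplex for which every step is a reflection and every vertex is eventually replaced. The values at all the vertices have a common limit, which is larger than $\min f$, and the sequence of best vertices does not converge.
\end{enumerate}
\end{thm}

Parts (ii) and (iii) are two applications of Lemma \ref{key}. Part (i) combines Lemma \ref{dich} with Proposition \ref{tame}, which does not use convexity. Since the algorithm commutes with affine changes of variables, failure to shrink can be arranged from any prescribed initial simplex. Together with \cite{LRWW}, part (ii) identifies the dimensions in which the planar theorem holds.

\begin{cor}
The Nelder--Mead simplices shrink for every $C^\infty$ strongly convex function on $\R^n$ and every initial simplex if and only if $n\leq2$.
\end{cor}

No expansion is accepted in our examples, so they are also runs of the restricted algorithm of \cite{LPW}.

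\begin{cor}
The convergence theorem of \cite{LPW} is false in every dimension $n\geq3$.
\end{cor}

\subsection{Ideas of the proof}
For (ii) and (iii) we follow the strategy by which Durand-Cartagena and Lemenant \cite{DL} realize self-contracted curves as gradient flows. The trajectory is fixed first. The values along it are governed by a free weight, which is made to decay fast enough, and a convex function is obtained at the end by extension. In \cite{DL} the extension theorem is that of Azagra and Mudarra \cite{AM}. Convex interpolation was also used by Bolte and Pauwels \cite{BP} to produce counterexamples for other algorithms.

In our setting the trajectory is a chain of regular simplices, each one the mirror image of the preceding one in a facet. The algorithm follows the chain provided the vertices receive decreasing values in the order in which they are removed. The extension cannot be done as in \cite{DL}, because the vertices will accumulate on a level set above the minimum, where the gradient cannot decay. We therefore place the chain extremely close to the zero set of a strongly convex function $f_0$, and correct $f_0$ by disjoint bumps. This is possible in $C^\infty$ if each vertex is isolated from all the others and the weights decay much faster than the isolation radii.

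The difficulty is thus to find a bounded chain with isolated vertices. Reflecting two vertices alternately turns the simplex about the opposite face, through the angle $\arccos(1/n)$ at each step. For $n\geq3$ this is an irrational multiple of $\pi$, so the simplex comes back arbitrarily close to its initial position. Such a chain is recurrent and cannot carry decreasing values. However, if we change the face at each near-return, the small error of the next turn pushes the vertices just visited off the circles on which the later ones accumulate. Chains of regular tetrahedra go back to a problem of Steinhaus solved by \'Swierczkowski \cite{Sw}, and irrational angles were used to nearly close such chains by Elgersma and Wagon \cite{EW}.

For (i), an infinite run of reflections yields by compactness a recurrent chain, every finite piece of which carries decreasing values after a suitable isometry. For tame $f$ these orderings have a definable limit, and a dimension count shows that no definable relation can order a recurrent sequence in this way.

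\section{Preliminary results}

Throughout, $n\geq3$ and $N=n+1$.

\subsection{Reflections are isometries}
Let $A=\{x\in\R^N:\ x_1+\dots+x_N=1\}$, which is isometric to $\R^n$, and let $G$ be its group of isometries. Let $\Delta\subset A$ be the regular simplex with vertices $e_1,\dots,e_N$. Its edges have length $\sqrt2$. With $m_i=\frac1n\sum_{j\neq i}e_j$, the map
$$\sigma_i(x)=x+2x_i(m_i-e_i)$$
is the orthogonal reflection of $A$ in the hyperplane $\{x_i=0\}$. It sends $e_i$ to $2m_i-e_i$, and it adds one and the same number to all the coordinates other than $x_i$.

We label the vertices of the simplices by $1,\dots,N$, a new vertex inheriting the label of the one it replaces. A labelled simplex is then an affine bijection $X:A\to\R^n$, with vertices $Xe_i$. Reflecting the vertex with label $i$ changes $X$ into $X\sigma_i$.

\begin{lem}\label{diam}
Any number of consecutive reflections multiplies the diameter by at most $\sqrt{N/2}$.
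\end{lem}

\begin{proof}
The final simplex is $Xg$ with $g\in G$. Each of its edges has the form $\sum u_iXe_i$ with $\sum u_i=0$ and $|u|=\sqrt2$. Its length is therefore at most $\frac12\sum|u_i|\,\diam X\Delta\leq\sqrt{N/2}\,\diam X\Delta$.
\end{proof}

\subsection{Turning about a face}
Let $B\subset\{1,\dots,N\}$ with $2\leq|B|\leq n$. Denote by $\Pi_B$ the set of $x\in A$ whose coordinates $x_l$, $l\notin B$, have a common value $\gamma$, and let
\begin{equation}\label{sphere}
S_B=\{x\in\Pi_B:\ |x|^2-2\gamma=1\}.
\end{equation}
This is the sphere of $\Pi_B$ that passes through the $e_i$, $i\in B$, and is centred at the centroid $c_B$ of the $e_l$, $l\notin B$. It is invariant under $\sigma_i$ for $i\in B$. Its points are at distance $\sqrt2$ from each $e_l$, $l\notin B$. Moreover $S_P\subset S_B$ whenever $P\subset B$.

For an ordered pair of labels $P=(a,b)$, the set $S_P$ is a circle, and its plane $\Pi_P$ is orthogonal to the \emph{axis} $\{x_a=x_b=0\}$. Since $|c_P|^2=1/(n-1)$, the angle $\omega$ between $e_a-c_P$ and $e_b-c_P$ satisfies $\cos\omega=1/n$. As $2/n$ is not an algebraic integer,
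\begin{equation}\label{irr}
\omega/\pi\ \text{ is irrational.}
\end{equation}
Let $R_P(t)\in G$ be the rotation through the angle $t$ about the axis, oriented so that $R_P(\omega)e_a=e_b$, and write $p_P(t)=R_P(t)e_a$.

The reflections $\sigma_a$ and $\sigma_b$ fix the axis and act on the parameter of the circle by $t\mapsto2\omega-t$ and $t\mapsto-t$. Hence $\sigma_a\sigma_b=R_P(2\omega)$. By \eqref{irr}, a closed set or a continuous function that is invariant under $\sigma_a$ and $\sigma_b$ is invariant under every $R_P(t)$.

Suppose that we start from $h\Delta$, $h\in G$, and make $2\nu$ reflections with labels $a,b,\dots,a,b$. We remove the points $hp_P(j\omega)$, $0\leq j<2\nu$, in this order, and we arrive at $h'\Delta$ with $h'=hR_P(2\nu\omega)$. The removed points can thus be written as
\begin{equation}\label{removed}
h'p_P(-j\omega),\qquad 1\leq j\leq2\nu,
\end{equation}
and they are distinct by \eqref{irr}.

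\begin{defn}
A \emph{schedule} is a periodic sequence of ordered pairs $P_k=(a_k,b_k)$, $k\geq1$, such that for each $k$ one of the following holds:
\begin{itemize}
\item $a_{k+1}=a_k$ and $b_{k+1}\neq b_k$;
\item $P_k$ and $P_{k+1}$ are disjoint, and $N\geq5$.
\end{itemize}
A label that occurs in no pair is \emph{idle}. We write $R_k=R_{P_k}$, $p_k=p_{P_k}$ and $C=\bigcup_kS_{P_k}$, a finite union of circles.
\end{defn}

\begin{lem}\label{leave}
Let $(P_k)$ be a schedule and let $y=p_k(-j\omega)$ with $j\geq1$. Then $R_{k+1}(t)y\in C$ for only finitely many $t\in(-\pi,\pi]$.
\end{lem}

\begin{proof}
Write $P_k=(a,b)$ and $P_{k+1}=(a',b')$, so that $b'\notin\{a,b\}$. By \eqref{irr}, $y$ differs from $e_a=p_k(0)$, $e_b=p_k(\omega)$ and $\sigma_ae_a=p_k(2\omega)$.

The point $y$ is not on the axis of $R_{k+1}$. Otherwise $y_{b'}=0$, so all the coordinates of $y$ outside $\{a,b\}$ vanish. Then $y$ lies on the line through $e_a$ and $e_b$, which meets $S_{P_k}$ only at these two points.

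The orbit of $y$ is therefore a circle in a plane parallel to $\Pi_{P_{k+1}}$. The vector $e_i-e_l$ is parallel to $\Pi_P$ only if $P=\{i,l\}$, so the planes of different circles of $C$ are not parallel. Two distinct circles have at most two common points. It thus remains to show that $y\notin S_{P_{k+1}}$.

Suppose that $y\in S_{P_k}\cap S_{P_{k+1}}$. If the pairs are disjoint, some label lies outside both, so all the coordinates of $y$ equal $1/N$. This contradicts \eqref{sphere}. If $a'=a$, some label lies outside $\{a,b,b'\}$, so all the coordinates of $y$ other than $y_a$ are equal. Then $y$ is on the line through $e_a$ and $m_a$, which meets $S_{P_k}$ only at $e_a$ and $\sigma_ae_a$. This is again a contradiction.
\end{proof}

\subsection{Only reflections can prevent shrinking}
The next lemma is a qualitative version, for strictly convex functions, of the descent property in \cite{GH}.

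\begin{lem}\label{dich}
Let $f$ be strictly convex with bounded sublevel sets. If infinitely many steps are not reflections, then the simplices shrink.
\end{lem}

\begin{proof}
We have $f(\bar v)\leq f(v_n)$. As observed in \cite{LRWW}, strict convexity then makes one of the two contractions admissible whenever $f(w(1))\geq f(v_n)$, so the simplex is never scaled. Each step lowers the sum of the values at the vertices. Hence the vertices stay in a compact set, and the difference between the value at the removed vertex and the value at the new one tends to zero.

We claim that the diameter tends to zero along the steps that are not reflections. Take a subsequence of such steps, all of the same type, along which the ordered vertices converge. We keep the notation $v_i,\bar v,w(\tau)$ for the limits and set $M=f(v_{n+1})$. The limit of the new vertex has value $M$, and $f(\bar v)\leq M$.
\begin{itemize}
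\item For expansions, $M=f(w(2))\leq f(w(1))\leq M$, and $w(1)$ is a proper convex combination of $v_{n+1}$ and $w(2)$.
\item For outside contractions, $f(w(1))\leq M$, and the midpoint of $\bar v$ and $w(1)$ has value $M$.
\item For inside contractions, the midpoint of $\bar v$ and $v_{n+1}$ has value $M$.
\end{itemize}
In each case strict convexity forces $\bar v=v_{n+1}$. Then $f(\bar v)=M\geq f(v_i)$ for all $i$, and strict convexity gives $v_1=\dots=v_n=\bar v$. This proves the claim.

A single step multiplies the diameter by at most $3$, and Lemma \ref{diam} controls the reflections that follow it. So the whole sequence of diameters tends to zero.
\end{proof}

\section{The key Lemma}

Both counterexamples come from the next statement, which reduces the problem to finding a strongly convex function that vanishes on finitely many small patches.

\begin{lem}[Key Lemma]\label{key}
Let $(P_k)$ be a schedule, and let $f_0\in C^\infty(A)$ satisfy $D^2f_0\geq2\mu\Id$ with $\mu>0$. Assume that $f_0(e_l)<0$ for every idle label $l$, and that for some $t_0>0$
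$$(Z)\qquad\qquad f_0=0\ \text{ on }\ R_{k+1}(t)S_{P_k}\qquad\text{for all }k\geq1,\ |t|\leq t_0.$$
Then for all $q\geq2$ and $\eta>0$ there are $f\in C^\infty(A)$ and $h_0\in G$ with the following properties.
\begin{enumerate}[\rm (a)]
\item $\|f-f_0\|_{C^q}<\eta$, $D^2f\geq\mu\Id$, $\min f<0$, and $f=f_0$ near $e_l$ for every idle label $l$.
\item The algorithm applied to $f$ from $h_0\Delta$ makes only reflections.
\item The vertex with an idle label $l$ stays at $e_l$. Every other label is replaced infinitely often, and the corresponding values are positive and tend to $0$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a closed ball $D\subset A$ containing all the circles $R_{k+1}(t)S_{P_k}$, and set $\|g\|=\max_{x\in D}|gx-x|$ for $g\in G$. Since the elements of $G$ are isometries, $\|gg'\|\leq\|g\|+\|g'\|$ and $\|g^{-1}\|=\|g\|$. Let $\theta>0$ be smaller than $1/4$ and $\mu/6$. It will be further restricted in Step 3.

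\smallskip
\noindent{\bf Step 1.} \emph{The chain.} Its $k$-th phase will consist of $2\nu_k$ reflections with labels $a_k,b_k,\dots,a_k,b_k$. Let $t_k\in(-\pi,\pi]$ be congruent to $2\nu_k\omega$ modulo $2\pi$, and put
$$E_k=\{p_k(-j\omega):1\leq j\leq2\nu_k\},\qquad Y_k=R_{k+1}(-t_{k+1})E_k.$$
We choose the integers $\nu_k\geq1$ and nonincreasing radii $r_k\in(0,\theta]$ so that, with
$$\delta_k=\theta\,2^{-k}r_k^{\,q+k},$$
the following conditions hold:
\begin{enumerate}[(1)]
\item $|t_l|\leq t_0$ and $\|R_l(t_l)\|\leq2^{-l}\min\{\theta,\delta_1,\dots,\delta_{l-2}\}$ for all $l\geq1$;
\item the points of $Y_k$ are at distance at least $10r_k$ from one another and from $C$.
\end{enumerate}
The choices are made in the order $\nu_1,\nu_2,r_1,\nu_3,r_2,\dots$ When $\nu_l$ is chosen, the bound in (1) is already known, and by \eqref{irr} infinitely many values of $t_l$ satisfy it. For $l\geq2$, Lemma \ref{leave} shows that all but finitely many of them give $Y_{l-1}\cap C=\emptyset$. We take such a value, and then take $r_{l-1}$ small enough for (2).

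By (1), for each $k\geq0$ the product $R_{k+1}(t_{k+1})R_{k+2}(t_{k+2})\cdots$ converges in $G$. Let $h_k$ be its inverse. Then
\begin{equation}\label{h}
h_k=h_{k-1}R_k(t_k),\qquad\|h_k\|\leq\theta,\qquad\|h_j\|\leq\delta_k\quad\text{for }j>k\geq1.
\end{equation}
We start the chain at $h_0\Delta$, so that phase $k$ ends at $h_k\Delta$. If $l$ is idle, $e_l$ lies on all the axes and never moves. Since $b_k\neq a_{k+1}$, two consecutive reflections never have the same label.

\smallskip
\noindent{\bf Step 2.} \emph{The vertices are isolated.} By \eqref{removed} and \eqref{h}, the set of vertices removed in phase $k$ is
$$Z_k=h_kE_k=h_{k+1}Y_k.$$
The second expression shows that each point of $Z_k$ is within $\delta_k\leq r_k$ of a point of $Y_k$. By (2), the points of $Z_k$ are thus at distance at least $9r_k$ from $C$, and at least $10r_k$ from one another. The first expression shows that for $j>k$ the set $Z_j$ lies within $\delta_k\leq r_k$ of $C$. Consequently the removed vertices are all distinct, and the balls
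$$B(z,r_k),\qquad z\in Z_k,\ k\geq1,$$
are pairwise disjoint. They lie within $2\theta<1/2$ of $C$, whereas the idle vertices are at distance $\sqrt2$ from $C$.

By $(Z)$, $f_0$ vanishes on $Y_k$. If $\Lambda$ is a Lipschitz constant of $f_0$ on the $1$-neighbourhood of $D$, we obtain
\begin{equation}\label{small}
|f_0(z)|\leq\Lambda\delta_k\qquad\text{for }z\in Z_k.
\end{equation}

\smallskip
\noindent{\bf Step 3.} \emph{The extension.} Let $z_s$ be the vertex removed at the $s$-th reflection of the chain. Choose weights $\varepsilon_1>\varepsilon_2>\dots>0$ such that $\varepsilon_s\leq\delta_k$ when $z_s\in Z_k$. Fix a smooth function $\varphi$ supported in the open unit ball, with $\varphi(0)=1$, and define
$$f=f_0+\sum_{k\geq1}u_k,\qquad u_k(x)=\sum_{z_s\in Z_k}\big(\varepsilon_s-f_0(z_s)\big)\,\varphi\Big(\frac{x-z_s}{r_k}\Big).$$
The supports are disjoint, so \eqref{small} gives for every $j\geq0$
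$$\|u_k\|_{C^j}\leq(1+\Lambda)\|\varphi\|_{C^j}\,\theta\,2^{-k}r_k^{\,q+k-j}.$$
The series therefore converges in every $C^j$, and $\|f-f_0\|_{C^q}\leq(1+\Lambda)\|\varphi\|_{C^q}\theta$. Neither $\Lambda$ nor $\varphi$ depends on $\theta$. For $\theta$ small enough we thus have $\|f-f_0\|_{C^q}<\eta$ and $D^2f\geq\mu\Id$. By Step 2, $f=f_0$ near the idle vertices, and
$$f(z_s)=\varepsilon_s\in(0,\theta]\qquad\text{for all }s.$$

\smallskip
\noindent{\bf Step 4.} \emph{The algorithm follows the chain.} Suppose that this is true for the first $s-1$ steps. Each label that is not idle recurs in the schedule. So each current vertex is either idle, with a negative value, or equal to some $z_{s'}$ with $s'\geq s$.

The point $z_s$ is a current vertex. So is $z_{s+1}$, because its label differs from that of $z_s$. Hence $v_{n+1}=z_s$ and $v_n=z_{s+1}$. The point $w(1)$ is the next new vertex of the chain, so $w(1)=z_{s'}$ for some $s'\geq s+2$. It follows that
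$$0<f(w(1))<f(v_n).$$
It remains to exclude an expansion. The simplex is regular, so $|v_i-\bar v|^2=1-\frac1n\geq\frac23$ for $i\leq n$. Strong convexity gives
$$f(\bar v)\leq\frac1n\sum_{i=1}^n\Big(f(v_i)-\frac\mu2|v_i-\bar v|^2\Big)\leq\theta-\frac\mu3<0.$$
In particular $\min f<0$. Since $w(1)$ is the midpoint of $\bar v$ and $w(2)$, convexity yields
$$f(w(2))\geq2f(w(1))-f(\bar v)>f(w(1)).$$
So step $s$ is the prescribed reflection. This proves (b), and (c) follows because $\varepsilon_s\to0$.
\end{proof}

\begin{remark}
The last inequality holds in the same way for $w(\chi)$ with any $\chi>1$, and no contraction is ever tried. The examples therefore also apply to all variants with reflection coefficient $1$ and other expansion or contraction coefficients, such as the adaptive method of \cite{GH}.
\end{remark}

\section{Proof in the $C^\infty$ case}

The simplest way to obtain $(Z)$ is to keep all the moving vertices on one sphere.

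\begin{proof}[Proof of Theorem \ref{main} {\rm (ii)}]
We may assume that $q\geq2$. Use the schedule $(1,2),(1,3),(1,2),(1,3),\dots$, whose idle labels are $4,\dots,N$. Let $B=\{1,2,3\}$ and
$$f_0(x)=|x-c_B|^2-|e_1-c_B|^2+\psi(x).$$
If $n\geq4$, we take $\psi=0$. If $n=3$, then $c_B=e_4$, and we take a smooth $\psi$ supported in $B(e_4,1)$, with $\psi(e_4)=0$ and $\nabla\psi(e_4)\neq0$, so small that $\|\psi\|_{C^q}<\eta/2$ and $D^2f_0\geq\Id$. In both cases
$$f_0(e_l)=-\frac{2}{n-2}\quad\text{and}\quad\nabla f_0(e_l)\neq0\qquad\text{for }l\geq4.$$

The function $f_0$ vanishes on $S_B$. This sphere contains both circles of the schedule and is invariant under both families of rotations, so $(Z)$ holds. Apply Lemma \ref{key} with $\eta/2$ in place of $\eta$. The three moving vertices have positive values, so the $n-2$ idle vertices are always the best ones, and $f(v_{n+1})-f(v_1)\geq2/(n-2)$. The idle vertices are not critical points of $f$. To conclude, identify $A$ with $\R^n$ by an isometry sending $c_B$ to $0$, and add the constant $|e_1-c_B|^2$ to $f$.
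\end{proof}

\section{Proof with no vertex at rest}

In the preceding example the best vertex is constant. To set it in motion we need a schedule without idle labels. The circles then no longer lie on a sphere preserved by all the rotations, and we glue several ellipsoids instead.

Assume that $N\geq8$. If $N$ is even, split the labels into the \emph{blocks} $\{1,2\},\{3,4\},\dots,\{N-1,N\}$. If $N$ is odd, use the blocks $\{1,2,3\},\{4,5\},\dots,\{N-1,N\}$. We order the blocks cyclically and denote by $B'$ the successor of $B$.

\begin{lem}\label{ellipsoid}
For each block $B$ there is a strongly convex quadratic polynomial $f_B$ on $A$ that vanishes on $S_B$, is invariant under $\sigma_l$ for all $l\in B'$, and is negative on $S_K$ for every block $K\neq B$.
\end{lem}

\begin{proof}
We first rewrite \eqref{sphere}. For a block $K$ and $x\in\Pi_K$, let $s=\sum_{i\in K}(x_i-\gamma)=1-N\gamma$. Expanding $|x|^2$ shows that $x\in S_K$ if and only if
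\begin{equation}\label{sphere2}
\sum_{i\in K}(x_i-\gamma)^2-\frac{(1-s)^2}{N}=1.
\end{equation}
By the Cauchy--Schwarz inequality, on $S_K$ we have $s^2/|K|\leq1+(1+|s|)^2/N$. If $|K|=2$, then $N\geq8$ gives $3s^2-2|s|-9\leq0$, whence $s^2<5$. If $|K|=3$, then $N\geq9$ gives $s^2-|s|-5\leq0$, whence $s^2<8$. At most one block has three elements, so
\begin{equation}\label{sixteen}
|B|\,s^2<16\qquad\text{on }S_K,\text{ for }K\neq B.
\end{equation}

Let $O$ be the set of labels outside $B\cup B'$, so that $|O|\geq4$. Let $\bar x$ be the mean of the $x_l$, $l\in O$, and define
$$Q(x)=\sum_{i\in B}(x_i-\bar x)^2-\frac1N\Big(1-\sum_{i\in B}(x_i-\bar x)\Big)^2-1.$$
This function is convex because $|B|<N$, and it vanishes on $S_B$ by \eqref{sphere2}. For $l\in B'$ the reflection $\sigma_l$ preserves the differences $x_i-\bar x$, $i\in B$, and hence preserves $Q$.

On $S_{B'}$ these differences vanish, so $Q<0$ there. For a block $K\subset O$, they all equal $-s/|O|$ on $S_K$. By \eqref{sixteen},
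$$Q\leq\frac{|B|s^2}{|O|^2}-1<0\qquad\text{on }S_K.$$

Finally, $|x|^2-2\bar x-1$ vanishes on $S_B$. Up to a constant it is the squared distance to the centroid of the $e_l$, $l\in O$, so it is invariant under $\sigma_l$ for $l\in B'$. We take $f_B=Q+\delta(|x|^2-2\bar x-1)$ with $\delta>0$ small enough that $f_B$ remains negative on the compact sets $S_K$, $K\neq B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (iii)}]
Choose $\kappa,\mu>0$ such that $f_B-\mu|x|^2$ is convex and $f_B\leq-3\kappa$ on $S_K$, for all blocks $B\neq K$. We glue the $f_B$ with the standard regularized maximum
$$M(u)=\int\max_B\,(u_B+\tau_B)\prod_B\zeta(\tau_B)\,d\tau,$$
where $\zeta$ is a smooth even probability density supported in $[-\kappa,\kappa]$. The function $M$ is smooth, convex and nondecreasing in each variable. Adding a constant to all the variables adds that constant to $M$. Also, $M(u)=u_B$ if $u_B\geq u_K+2\kappa$ for all $K\neq B$.

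Put $f_0=M\big((f_B)_B\big)$. Then $f_0-\mu|x|^2=M\big((f_B-\mu|x|^2)_B\big)$ is convex, and $f_0=f_B$ in a neighbourhood of $S_B$.

Let the schedule run periodically through the blocks. A block $\{a,a+1\}$ contributes the pair $(a,a+1)$, and the block $\{1,2,3\}$ contributes $(1,2)$ followed by $(1,3)$. No label is idle.

We check $(Z)$. If $P_k$ and $P_{k+1}$ lie in the same block $B$, then $R_{k+1}(t)S_{P_k}\subset S_B$, where $f_0=0$. Otherwise $P_k\subset B$ and $P_{k+1}\subset B'$. Then $f_B$ is invariant under $R_{k+1}(t)$, so it vanishes on $R_{k+1}(t)S_{P_k}$. For small $|t|$ this circle lies in the region where $f_0=f_B$.

Lemma \ref{key} now gives a run of reflections in which every vertex is eventually replaced and all the values tend to $0>\min f$. In particular the best vertex changes infinitely often. At each change, the old and the new best vertex belong to the same simplex, so they are at distance $\sqrt2$. The best vertices therefore do not converge.
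\end{proof}

\section{Proof in the tame case}

Fix an o-minimal expansion of the real field. ``Definable'' will mean definable in it, with parameters. We use three known facts, with the convention $\dim\emptyset=-\infty$.

\begin{enumerate}[(F1)]
\item If $E$ is definable and nonempty, then $\dim(\overline E\setminus E)<\dim E$ \cite[Chapter 4]{vdD}.
\item Let $F\subset\R^a\times\R^b$ be definable and let $j\geq0$. The set $W$ of points $x\in\R^a$ whose fibre $F_x$ has dimension $j$ is definable, and $F\cap(W\times\R^b)$ has dimension $\dim W+j$ \cite[Chapter 4]{vdD}.
\item Let $F\subset\R^a\times\R^b$ be definable, let $(x_m)$ be a sequence in $\R^a$, and let $\mathcal U$ be an ultrafilter on $\N$. Then the set of $y\in\R^b$ such that $(x_m,y)\in F$ for $\mathcal U$-almost all $m$ is definable.
\end{enumerate}
Fact (F3) is the Marker--Steinhorn theorem \cite{MS}, applied to an ultrapower of the structure; see also \cite{vdD2}.

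\begin{prop}\label{tame}
Let $f:\R^n\to\R$ be tame, with bounded sublevel sets. Then the algorithm cannot make infinitely many consecutive reflections.
\end{prop}

\begin{proof}
Suppose that it does. From some step on, the labelled simplices are $Xg_k$, $k\geq0$, with $g_k\in G$ and $g_{k+1}=g_k\sigma_{i_k}$. Put
$$\Phi(g)=\sum_{l=1}^Nf(Xge_l).$$
The sequence $\Phi(g_k)$ is strictly decreasing. The vertices stay in a sublevel set of $f$, so the $g_k$ stay in a compact subset of $G$.

\smallskip
\noindent{\bf Step 1.} \emph{A recurrent chain.} Let $\Omega$ be the set of cluster points of the sequence $\big(g_k,(i_k,i_{k+1},\dots)\big)$ in $G\times\{1,\dots,N\}^{\N}$. It is compact and nonempty, and it is mapped into itself by the continuous map
$$T\big(g,(l_0,l_1,\dots)\big)=\big(g\sigma_{l_0},(l_1,l_2,\dots)\big).$$
By Birkhoff's recurrence theorem, some $\xi=(g,(l_0,l_1,\dots))\in\Omega$ is a cluster point of its own orbit $(T^j\xi)_j$. By continuity the same holds for each $T^j\xi$. Set $\pi_0=\Id$ and $\pi_j=\sigma_{l_0}\cdots\sigma_{l_{j-1}}$. The first component of $T^j\xi$ is $g\pi_j$. Hence the $\pi_j$ stay in a compact set, and
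\begin{equation}\label{rec}
\text{each $\pi_j$ is a cluster point of the sequence $(\pi_i)_{i\geq0}$.}
\end{equation}
Since $\xi\in\Omega$, for each $m$ the word $l_0,\dots,l_{m-1}$ occurs in $(i_k)$, say from position $k_m$. With $h_m=g_{k_m}$ we have $g_{k_m+j}=h_m\pi_j$ for $j\leq m$, so that
\begin{equation}\label{mono}
\Phi(h_m\pi_0)>\Phi(h_m\pi_1)>\dots>\Phi(h_m\pi_m).
\end{equation}

\smallskip
\noindent{\bf Step 2.} \emph{A definable limit.} View $G$ as a semialgebraic set of matrices. Let $G_0\subset G$ be a compact semialgebraic set containing all the $h_m$ and all the $\pi_j$. On $G_0\times G_0$, the function $(h,\alpha)\mapsto\Phi(h\alpha)$ involves $f$ only on a ball, so it is definable in a suitable o-minimal structure. Fix a nonprincipal ultrafilter $\mathcal U$. For $\alpha,\beta\in G_0$ write
$$\alpha\prec\beta\quad\text{if}\quad\Phi(h_m\alpha)<\Phi(h_m\beta)\ \text{ for $\mathcal U$-almost all }m.$$
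By (F3) this relation is definable. By \eqref{mono},
\begin{equation}\label{order}
\pi_i\prec\pi_j\quad\text{if and only if}\quad i>j.
\end{equation}

\smallskip
\noindent{\bf Step 3.} \emph{Counting dimensions.} Call a definable subset of $G_0$ \emph{large} if it contains $\pi_j$ for all but finitely many $j$. Choose a large set $V$ of least dimension $d$, and $j_0$ such that $\pi_j\in V$ for $j\geq j_0$. Consider the definable sets
$$L(\beta)=\{\alpha\in V:\alpha\prec\beta\},\qquad F=\big\{(\alpha,\beta)\in V\times V:\ \alpha\in\overline{L(\beta)}\setminus L(\beta)\big\}.$$
By (F1), for each $\beta$ the set of $\alpha$ with $(\alpha,\beta)\in F$ has dimension less than $d$. By (F2), $\dim F<2d$.

Now let $j_0\leq j\leq J$. By \eqref{order}, $L(\pi_J)$ does not contain $\pi_j$, but it contains every $\pi_i$ with $i>J$. By \eqref{rec}, $\pi_j$ belongs to its closure. Thus $(\pi_j,\pi_J)\in F$.

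For each $j\geq j_0$, the fibre $F_{\pi_j}\subset V$ is therefore large, so it has dimension $d$. This means that the definable set $W=\{\alpha\in V:\dim F_\alpha=d\}$ is itself large, so $\dim W=d$. Then (F2) gives $\dim F\geq2d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (i)}]
By Proposition \ref{tame}, infinitely many steps are not reflections. By Lemma \ref{dich}, the simplices shrink. The worst value is nonincreasing and bounded below, so it converges. Since $f$ is uniformly continuous on the initial sublevel set, the other values have the same limit.
\end{proof}

\begin{remark}
In part (i) the common limit need not be $\min f$: already in the plane, McKinnon's examples \cite{McK} include semialgebraic functions. We do not know whether the simplices must converge to a single point in the tame case, nor whether part (iii) holds for $3\leq n\leq6$. The question of \cite{LRWW} on convergence to a single point is answered negatively here for $n\geq3$. Our construction says nothing about it for $n=2$, where $\omega=\pi/3$ and \eqref{irr} fails.
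\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} D.~Azagra and C.~Mudarra, \emph{Whitney extension theorems for convex functions of the classes $C^1$ and $C^{1,\omega}$}, Proc. London Math. Soc. 114 (2017).

\bibitem{BP} J.~Bolte and E.~Pauwels, \emph{Curiosities and counterexamples in smooth convex optimization}, arXiv:2001.07999.

\bibitem{vdD} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{vdD2} L.~van den Dries, \emph{Limit sets in o-minimal structures}, in: O-minimal Structures (Lisbon, 2003), Cuvillier, 2005.

\bibitem{DM} L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996).

\bibitem{DL} E.~Durand-Cartagena and A.~Lemenant, \emph{Self-contracted curves are gradient flows of convex functions}, arXiv:1802.07542.

\bibitem{EW} M.~Elgersma and S.~Wagon, \emph{An asymptotically closed loop of tetrahedra}, Math. Intelligencer 39 (2017).

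\bibitem{Gal} A.~Gal\'antai, \emph{The Nelder--Mead simplex algorithm is sixty years old: new convergence results and open questions}, Algorithms 17 (2024).

\bibitem{GH} F.~Gao and L.~Han, \emph{Implementing the Nelder--Mead simplex algorithm with adaptive parameters}, Comput. Optim. Appl. 51 (2012).

\bibitem{LPW} J.~C. Lagarias, B.~Poonen and M.~H. Wright, \emph{Convergence of the restricted Nelder--Mead algorithm in two dimensions}, SIAM J. Optim. 22 (2012).

\bibitem{LRWW} J.~C. Lagarias, J.~A. Reeds, M.~H. Wright and P.~E. Wright, \emph{Convergence properties of the Nelder--Mead simplex method in low dimensions}, SIAM J. Optim. 9 (1998).

\bibitem{MS} D.~Marker and C.~Steinhorn, \emph{Definable types in o-minimal theories}, J. Symbolic Logic 59 (1994).

\bibitem{McK} K.~I.~M. McKinnon, \emph{Convergence of the Nelder--Mead simplex method to a nonstationary point}, SIAM J. Optim. 9 (1998).

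\bibitem{NM} J.~A. Nelder and R.~Mead, \emph{A simplex method for function minimization}, Comput. J. 7 (1965).

\bibitem{Sw} S.~\'Swierczkowski, \emph{On chains of regular tetrahedra}, Colloq. Math. 7 (1959).

\bibitem{W} M.~H. Wright, \emph{Nelder, Mead, and the other simplex method}, Doc. Math., Extra Volume ISMP (2012).

\end{thebibliography}

\end{document}
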